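\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{bbm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\sub{\subseteq}
\def\iso{\cong}
\def\kk{{\mathbbm k}}
\def\ad{\operatorname{ad}}
\def\Der{\operatorname{Der}}
\def\End{\operatorname{End}}
\def\Lie{\operatorname{Lie}}
\def\gr{\operatorname{gr}}
\def\F{{\mathbb F}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\SO{\mathrm{SO}}
\def\O{\mathrm{O}}
\def\a{\mathfrak a}
\def\b{\mathfrak b}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\j{\mathfrak j}
\def\l{\mathfrak l}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
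\def\s{\mathfrak s}
\def\w{\mathfrak w}
\def\x{\mathfrak x}
\def\z{\mathfrak z}
\def\gl{\mathfrak{gl}}
\def\sl{\mathfrak{sl}}
\def\sp{\mathfrak{sp}}
\def\so{\mathfrak{so}}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\cX{\mathcal X}

\title{On linear Lie algebras generated by elements of small degree in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kk$ be an algebraically closed field of characteristic $p>3$, and let $\l$ be a completely
reducible Lie algebra of $n \times n$ matrices over $\kk$. We prove that if $\l$ is generated by
matrices whose minimal polynomials have degree at most $p-2$, then $\l$ lies between the Lie algebra
of a connected reductive subgroup of $\GL_n(\kk)$ and its derived subalgebra. There is no restriction
on $n$, and the bound $p-2$ is best possible. For $p>5$ we also settle the case of degree $p-1$, where
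the only new ingredient is the Witt algebra acting on its simple module of dimension $p-1$.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$ a completely reducible Lie algebra of matrices is reductive, and its derived
subalgebra is the Lie algebra of a semisimple algebraic group. Over an algebraically closed field
$\kk$ of characteristic $p>0$ this fails in many ways. An irreducible Lie algebra of matrices may be
nilpotent and nonabelian, it may be simple of Cartan type, or it may be of classical type but act on
a module that does not come from an algebraic group.

The characteristic $0$ picture is known to return when $p$ is large compared with the size $n$ of the
matrices. Kostrikin showed in \cite{Kostrikin} that, for $p>5$, a semisimple restricted Lie algebra with a
faithful restricted module of dimension less than $p-1$ is a sum of classical algebras, and
Strade showed in \cite{Strade73} that in dimension $p-1$ one only has to add the Witt algebra. Nori proved in
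\cite{Nori} that, for $p$ sufficiently large in terms of $n$, subalgebras of $\gl_n$ generated by nilpotent
elements are Lie algebras of algebraic groups. Results of this kind with bounds linear in $n$ were obtained
by Herpel--Stewart in \cite{HerpelStewart}.

For $\sl_2(\kk)$ no bound on $n$ is needed. By a theorem of Jacobson \cite{Jacobson58}, a module on which
$e^{p-1}$ and $f^{p-1}$ vanish is a direct sum of restricted simple modules, and so is a module for
$\SL_2(\kk)$. Goodwin--Pengelly used this in \cite{GP} to find the largest closed subvariety of the nilpotent
cone of a classical Lie algebra on which the theorems of Jacobson--Morozov and Kostant hold; for $\gl_n(\kk)$
it is defined by $x^{p-1}=0$. Their work refines that of Stewart--Thomas \cite{StewartThomas},
and was extended to exceptional types in \cite{GPST}.

This raises the question of whether the same is true of all Lie algebras: can the bound on the size of the
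matrices be replaced by a bound on the Jordan blocks of a set of generators? For nilpotent generators
with $x^{(p+1)/2}=0$ one can conjugate by $\exp(tx)$, as is done for example in \cite{RW}, but beyond this range
$\exp(tx)$ need not normalize a Lie algebra containing $x$. In this paper we answer the question with the
optimal bound, and we do not require the generators to be nilpotent.

We need a little notation to state the result. The \emph{degree} $\deg x$ of an endomorphism $x$ is the degree
of its minimal polynomial. We write $\w := \Der(\kk[u]/(u^p))$ for the Witt algebra, and $M$ for the simple
$\w$-module of dimension $p-1$ obtained from $\kk[u]/(u^p)$ by factoring out the constants.

\begin{Theorem} \label{T:main}
Let $\kk$ be an algebraically closed field of characteristic $p>3$, let $V$ be a finite dimensional vector
space over $\kk$, and let $\l$ be a subalgebra of $\gl(V)$ that acts completely reducibly.
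\begin{enumerate}
\item Suppose that $\l$ is generated by elements of degree at most $p-2$. Then there is a connected
reductive subgroup $G$ of $\GL(V)$, with Lie algebra $\g$, such that
\[
[\g,\g] \sub \l \sub \g.
\]
Further, $[\g,\g] = \mathrm d\phi(\Lie H)$, where $H$ is a simply connected semisimple group and
$\phi : H \to G$ makes $V$ a direct sum of simple $H$-modules with restricted highest weights.
\item Suppose that $p>5$ and that $\l$ is generated by elements of degree at most $p-1$. Then $\l$ is a
direct sum of ideals $\l_0 \oplus \w_1 \oplus \dots \oplus \w_r$, with $r \ge 0$, such that $\l_0$
satisfies the conclusion of {\rm (a)}, each $\w_i$ is isomorphic to $\w$, and as a $\w_i$-module
$V$ is a direct sum of copies of $M$ and of the trivial module.
\end{enumerate}
If the generators in {\rm (a)} are nilpotent, then $\l = \mathrm d\phi(\Lie H)$.
\end{Theorem}

Neither bound can be raised. The Witt algebra on $M$ is generated by nilpotent elements of degree at most $p-1$, and the
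Heisenberg algebra generated by $u$ and $\mathrm d/\mathrm du$ on $\kk[u]/(u^p)$ is irreducible with
generators of degree $p$. If $\dim V \le p-1$ the hypothesis on the generators in (b) is vacuous, and we are in the setting of
Kostrikin and Strade. If $\l$ is not completely reducible, the theorem describes its image in the endomorphisms of
the direct sum of the composition factors of $V$.

For classical groups we obtain a counterpart of the main theorem of \cite{GP}, in which $\sl_2$-triples are
replaced by arbitrary subalgebras. Let $G$ be one of $\GL_n(\kk)$, $\SL_n(\kk)$, $\Sp_n(\kk)$, $\O_n(\kk)$ or
$\SO_n(\kk)$, and let $\cN$ be the nilpotent cone of $\Lie G$. We say that a $G$-stable closed subvariety
$\cV \sub \cN$ has the \emph{integration property} if each subalgebra of $\Lie G$ that is generated by elements of
$\cV$ and is completely reducible on $\kk^n$ equals $\mathrm d\phi(\Lie H)$, for some semisimple group $H$ and
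some homomorphism $\phi : H \to G$.

\begin{Corollary} \label{C:classical}
Let $p>3$. Then $\cN^{p-2} := \{x \in \cN \mid x^{p-2}=0\}$ is the unique maximal $G$-stable closed
subvariety of $\cN$ with the integration property.
\end{Corollary}

Applied to the adjoint representation, Theorem~\ref{T:main} characterizes the classical simple Lie algebras.
Compare the theory of Lie algebras generated by extremal elements, see for example \cite{CIR}, in
which the generators satisfy $(\ad x)^3=0$.

\begin{Corollary} \label{C:simple}
Let $p>5$. A finite dimensional simple Lie algebra over $\kk$ is classical if and only if it is generated
by elements $x$ with $\deg(\ad x)<p$.
\end{Corollary}

Our proof depends on the classification of simple Lie algebras in characteristic $p>3$, but it does not use any
classification of modules for algebras of Cartan type other than $\w$. We leave open the case of
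degree $4$ for $p=5$, and we do not treat the analogue of Corollary~\ref{C:classical} for exceptional groups.

We end the introduction by outlining the argument.

In \S\ref{ss:degree} we give a criterion for an endomorphism to have degree at least $p$. In
\S\ref{ss:jacobson} we refine Jacobson's observation that $(\ad x)^{p-1}y$ is nilpotent for all $y$ when
$x^{p-1}=0$. The structure theory that we need is collected in \S\ref{ss:structure}.

Section~\ref{S:simple} deals with simple Lie algebras. For classical algebras a theorem of Premet shows that
the $p$-character is zero. For algebras of Cartan type we show that a nilpotent element of degree less than
$p$ preserves the standard filtration, so that such elements cannot generate. In most cases this is done by
finding a $y$ for which $(\ad x)^{p-1}y$ is not nilpotent. This method fails for $\w$ and for one family of Hamiltonian
algebras, which are treated in \S\ref{ss:hamiltonian} and \S\ref{ss:witt}.

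In Section~\ref{S:general} we show that Clifford theory holds for an irreducible Lie algebra with generators of
degree less than $p$. We then exclude Heisenberg ideals and truncated current algebras, which reduces
Theorem~\ref{T:main} to the simple case. The corollaries are deduced in \S\ref{ss:corollaries}.

\section{Preliminaries}

From now on $\kk$ is algebraically closed of characteristic $p>3$, and all vector spaces are finite dimensional
over $\kk$. We identify $\kk$ with the scalars in $\gl(V)$, and call $t \in \gl(V)$ \emph{toral} if $t^p=t$.
The letter $d$ denotes either $p-2$ or $p-1$, where $d=p-1$ is allowed only if $p>5$.

\subsection{The degree of an endomorphism} \label{ss:degree}

Since $\deg x = \dim \kk[x]$, a polynomial in $x$ has degree at most $\deg x$. The set of endomorphisms of
degree less than $p$ is a closed cone, stable under adding scalars. We also use the following two facts.

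\begin{Lemma} \label{L:basic}
\begin{enumerate}
\item If $x = x_1 \otimes 1 + 1 \otimes x_2 \in \gl(V_1 \otimes V_2)$, then $\deg x_1 \le \deg x$.
\item If $t$ is toral of degree at most $d$, and $[t,y]=\alpha y$ with $\alpha \ne 0$, then $y^d=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), restrict $x$ to $V_1 \otimes v$, where $v$ is an eigenvector of $x_2$. For (b), note that $y$ shifts
eigenvalues of $t$ by $\alpha$, and that the $d+1$ distinct scalars $c,c+\alpha,\dots,c+d\alpha$ cannot all be eigenvalues.
\end{proof}

The calculation in the next lemma is familiar from Blattner's irreducibility criterion for induced modules.

\begin{Lemma} \label{L:long}
Let $x,a \in \gl(V)$, let $U \ne 0$ be a subspace of $V$, and put $U_j := U + xU + \dots + x^jU$.
Suppose that $aU=0$, that $[x,a]$ restricts to an automorphism of $U$, and that
$((\ad x)^ia)U \sub U_{i-2}$ for all $i \ge 2$. Then $\deg x \ge p$.
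In particular, $\deg x \ge p$ if there is an $a$ such that $[x,a]$ is invertible and commutes with $x$ and $a$.
\end{Lemma}

\begin{proof}
Put $U_j=0$ for $j<0$. From $ax^j = \sum_i (-1)^i\binom ji x^{j-i}(\ad x)^i(a)$ we get
\[
ax^jv \equiv -jx^{j-1}[x,a]v \pmod{U_{j-2}} \qquad (v \in U).
\]
Hence $a^jU_{j-1}=0$ and $a^jx^jv = (-1)^jj!\,[x,a]^jv$. So $a^jf(x) \ne 0$ for each monic polynomial $f$ of
degree $j<p$. For the last assertion, subtract an eigenvalue from $a$ and take $U=\ker a$.
\end{proof}

\subsection{A refinement of Jacobson's lemma} \label{ss:jacobson}

Let $x \in \gl(V)$ with $x^{p-1}=0$. For $1 \le j \le p-1$ we have subspaces
\[
K_j := \ker x^j \ \supseteq \ K_j' := K_{j-1} + x^{p-1-j}V \ \supseteq \ K_{j-1},
\]
where $K_0:=0$. We use $x^{j-1}$ to identify $K_j'/K_{j-1}$ with $E := x^{p-2}V$. Define the subalgebra
\[
\p_x := \{y \in \gl(V) \mid yK_j \sub K_j' \text{ for } 1 \le j \le p-1\},
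\]
and let $\rho_j : \p_x \to \gl(E)$ be its representation on $K_j'/K_{j-1}$. The ideal
$\n_x := \bigcap_j \ker \rho_j$ of $\p_x$ consists of nilpotent endomorphisms.

Part (b) of the following lemma is a form of the nilpotency lemma in \cite{Jacobson51}. Part (c) is what we need
for Hamiltonian algebras.

\begin{Lemma} \label{L:jacobson}
Let $\b_x := (\ad x)^{p-2}\gl(V)$. Then
\begin{enumerate}
\item $\b_x \sub \p_x$;
\item $(\ad x)^{p-1}\gl(V) \sub \n_x$; and
\item $\b_x \cap [\b_x,\b_x] \sub \n_x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As $\binom{p-2}{i} \equiv (-1)^i(i+1)$ modulo $p$, we have
\[
(\ad x)^{p-2}y = \sum_{i=0}^{p-2}(i+1)x^{p-2-i}yx^i.
\]
The terms with $i \ge j$ kill $K_j$, those with $i \le j-2$ have image in $K_{j-1}$, and the term with $i=j-1$
has image in $x^{p-1-j}V$. This proves (a), and shows that
\begin{equation} \label{e:rho}
\rho_j\big((\ad x)^{p-2}y\big) = j\,x^{p-2}y|_E.
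\end{equation}
Since $x^{p-2}[x,y]$ vanishes on $E$, we obtain (b). By \eqref{e:rho} we have $\rho_j=j\rho_1$ on $\b_x$, and
so $\rho_j=j^2\rho_1$ on $[\b_x,\b_x]$. Taking $j=2$ shows that $\rho_1$ vanishes on the intersection,
and then so does every $\rho_j$.
\end{proof}

\subsection{Simple and semisimple Lie algebras} \label{ss:structure}

By the classification theorem of Block, Wilson, Strade and Premet, see \cite{PremetStrade}, a simple Lie algebra
$\s$ over $\kk$ is classical, of filtered Cartan type, or a Melikian algebra. The last case occurs only for $p=5$.

If $\s$ is classical, then it is the quotient of $\h=\Lie H$ by its centre, where $H$ is simple and simply
connected. The centre of $\h$ is a torus, and as $p>3$ the algebra $\h$ is the universal central extension of $\s$,
see \cite{vdK}. Also $\Der\s$ is the Lie algebra of the adjoint group of $H$, see \cite{Seligman}. So
$\Der \s = \ad\s + \Lie T_{\mathrm{ad}}$ for a maximal torus $T_{\mathrm{ad}}$ of that group, and $\Der\s/\ad\s$
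is a torus. We need two results on $\h$-modules.
\begin{itemize}
\item (Curtis, see \cite[II.3.15]{JantzenRAG}.) The simple $H$-modules with restricted highest weights give a complete set
of pairwise non-isomorphic restricted simple $\h$-modules.
\item (Premet \cite{Premet}.) Let $V$ be an $\h$-module with $p$-character $\chi$, and let $s \in \h$ with
$s^{[p]}=0$. If $V$ is not free over $\kk[s]/(s^p-\chi(s)^p)$, then $\chi([s,\h])=0$.
\end{itemize}

If $\s$ is not classical, then it has a standard filtration $(\s_{(i)})$. The term $\s_{(0)}$ is a nonzero proper
subalgebra, stable under all automorphisms of $\s$, see \cite[\S4.2, \S4.3]{StradeBook}.

We need more detail for Cartan type when $p>5$. Let $\cO(m;\underline n)$ be the divided power algebra in $u_1,\dots,u_m$,
with basis the monomials $\prod u_i^{(a_i)}$ for $0 \le a_i<p^{n_i}$. Then $\s$ is a subalgebra of
$W(m;\underline n)$ for some $m$ and $\underline n$, and
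\begin{equation} \label{e:compatible}
\x := X(m;\underline n)^{(2)} \sub \gr\s \sub CX(m;\underline n)
\end{equation}
for some $X \in \{W,S,H,K\}$, with $m \ge 3$ if $X=S$; see \cite[\S4.2, \S6.1]{StradeBook}. Here $CX=X$
in types $W$ and $K$. The graded simple algebra $\x$ is the last term of the derived series of
$CX(m;\underline n)$, and has zero centralizer in it.

In types $H$ and $K$ we represent elements of $\x$ by their generating functions, and write $i \mapsto i'$ for the
symplectic pairing of the indices, omitting $m$ in type $K$. In type $H$ functions are taken modulo constants, and
$\x$ is spanned by the monomials other than the top one. In type $K$ it contains all monomials other than possibly the top one.

By \cite[Theorem~7.1.2]{StradeBook}, the derivations of $\x$ of negative degree are spanned by
\begin{equation} \label{e:derivations}
D_i^{p^j} \qquad (1 \le i \le m, \ 0 \le j<n_i).
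\end{equation}
Here $D_i=\partial_i$, except that $D_i=\partial_i \pm u_{i'}\partial_m$ for $i<m$ in type $K$; in all cases
$D_i^{p^j}=\partial_i^{p^j}$ for $j \ge 1$. These are derivations of $\cO(m;\underline n)$. They act on the coefficients of
vector fields in types $W$ and $S$, and on generating functions in types $H$ and $K$. They are weight vectors,
with distinct weights, for the torus of diagonal automorphisms of $\x$.

For $\w=W(1;1)$, all derivations are inner, and $M$ is the only nontrivial simple module of dimension less than $p$,
see \cite{Chang}.

Lastly, we recall Block's theorem from \cite{Block}. Each minimal ideal of a semisimple Lie algebra is isomorphic
to $\s \otimes \cO$, where $\s$ is simple and $\cO$ is a truncated polynomial algebra
$\kk[u_1,\dots,u_m]/(u_1^p,\dots,u_m^p)$ with $m \ge 0$. Moreover,
$\Der(\s \otimes \cO) = (\Der\s) \otimes \cO + 1 \otimes \Der\cO$.

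\section{Simple Lie algebras} \label{S:simple}

In this section $\hat\s$ is an irreducible subalgebra of $\gl(V)$ that contains $\kk$, and for which
$\s := \hat\s/\kk$ is simple. We let
\[
\cX := \{x \in \gl(V) \mid x^d=0, \ [x,\hat\s] \sub \hat\s\}.
\]
Each $x \in \cX$ induces a derivation $\ad x$ of $\s$, with $(\ad x)^p=0$. If this derivation is inner, then
$x \in \hat\s$. Indeed, $\s$ is perfect, so an endomorphism that induces the zero derivation commutes with $\hat\s$,
and is therefore a scalar. Our aim is the following proposition.

\begin{Proposition} \label{P:simple}
Suppose that the subalgebra of $\Der\s$ generated by $\{\ad x \mid x \in \cX\}$ contains $\ad\s$.
Then one of the following holds.
\begin{enumerate}
\item $\s$ is classical, and $V$ is a restricted module for its universal central extension $\h=\Lie H$.
\item $d=p-1$, $\hat\s \iso \w \oplus \kk$, and $V \iso M$.
\end{enumerate}
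\end{Proposition}

\subsection{Classical algebras} \label{ss:classical}

Suppose that $\s$ is classical, and that the hypothesis of Proposition~\ref{P:simple} holds. The homomorphism
$\h \to \s$ lifts to $\hat\s$, so $V$ is a simple $\h$-module. Let $\chi$ be its $p$-character.

Let $x \in \cX$. As $\Der\s/\ad\s$ is a torus and $(\ad x)^p=0$, the derivation $\ad x$ is induced by some $s \in \h$.
Then $s^{[p]}$ is central. The centre is a torus, so we may change $s$ by a central element to get $s^{[p]}=0$.
On $V$ the elements $s$ and $x$ differ by a scalar, so $s$ has degree less than $p$, and $V$ is not free over
$\kk[s]/(s^p-\chi(s)^p)$. By Premet's theorem $s$ lies in the stabilizer of $\chi$.

These elements $s$ and the centre generate $\h$. So $\chi$ vanishes on $[\h,\h]=\h$, and case (a) of the proposition holds.

\subsection{Algebras of Cartan type} \label{ss:cartan}

Suppose that $p>5$ and that $\s$ is of Cartan type, with $\x$ as in \eqref{e:compatible}. We begin with a
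statement about $\x$ alone.

\begin{Lemma} \label{L:graded}
Let $\delta$ be a nonzero homogeneous derivation of $\x$ of negative degree, with $\delta^p=0$. Then one of the
following holds.
\begin{enumerate}
\item $\delta^{p-1}\x$ contains an element of degree $0$ that is not $\ad$-nilpotent.
\item $\x=W(1;1)$.
\item $\x=H(2;(1,n))^{(2)}$ and $\delta$ is a multiple of $\partial_1$, after a linear change of variables.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\delta$ as a combination of the derivations \eqref{e:derivations}. Choose a cocharacter $\mu$ of the diagonal
torus for which exactly one of the terms that occur, say $\delta_0=D_i^{p^j}$, has least weight. Let
$q := u_i^{(p^j)}$, so that $\delta_0q=1$. We define $y \in \x$ as follows.
\begin{itemize}
\item Type $W$: let $y=u_l\partial_l$, where $l \ne i$ if $j=0$.
\item Type $S$: let $y=u_k\partial_k-u_l\partial_l$, where $i,k,l$ are distinct.
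\item Type $H$: let $y=u_lu_{l'}$, where $i \notin \{l,l'\}$ if $j=0$.
\item Type $K$: let $y=u_m \mp u_iu_{i'}$ if $j=0$ and $i<m$, and otherwise let $y=u_1u_{1'}$.
\end{itemize}
Such a choice is possible unless $j=0$ and $\x$ is $W(1;\underline n)$ or $H(2;\underline n)^{(2)}$.

Suppose that it is possible. Then $y$ has weight zero for the diagonal torus, $y$ is not $\ad$-nilpotent, and
$\delta_0y=0$. Also $q^{p-1}y \in \x$. In type $S$ this is because it is the standard divergence-free field attached to the
indices $k,l$ and the function $q^{p-1}u_ku_l$, up to sign. In types $H$ and $K$ it is because the top monomial does not occur. We have
$\delta_0^{p-1}(q^{p-1}y)=-y$. So $\delta^{p-1}(q^{p-1}y)$ has degree $0$ and is, up to a nonzero scalar, the sum of $y$ and terms of
positive $\mu$-weight. It is therefore not $\ad$-nilpotent, and (a) holds.

In the remaining cases $\delta=\sum c_i\partial_i$, and $\delta^p=0$ forces $n_i=1$ whenever $c_i \ne 0$. This gives (b) or (c),
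where for $\underline n=(1,1)$ we use the action of $\SL_2(\kk)$ on the variables.
\end{proof}

\begin{Lemma} \label{L:filtration}
Let $x \in \cX$. If $\s \not\iso \w$, then $\ad x$ preserves the standard filtration of $\s$.
\end{Lemma}

\begin{proof}
Suppose not, and let $e>0$ be minimal such that $[x,\s_{(i)}] \sub \s_{(i-e)}$ for all $i$. Then $\ad x$ induces a
nonzero derivation $\delta$ of $\gr\s$ of degree $-e$, with $\delta^p=0$. It preserves $\x$, the last term of the derived series.
It is nonzero on $\x$, since otherwise its image would centralize $\x$. So Lemma~\ref{L:graded} applies.

In case (a) of that lemma there is $y \in \s_{((p-1)e)}$ such that $(\ad x)^{p-1}y \in \s_{(0)}$ acts
non-nilpotently on $\gr\s$. But $(\ad x)^{p-1}\hat\s$ consists of nilpotent endomorphisms by
Lemma~\ref{L:jacobson}(b), so this is impossible. In case (b) we have $\s=\w$. We exclude case (c) in the next subsection.
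\end{proof}

\subsection{Hamiltonian algebras in two variables} \label{ss:hamiltonian}

We continue the proof of Lemma~\ref{L:filtration}, in case (c) of Lemma~\ref{L:graded}. Write $u=u_1$, $v=u_2$ and
$N=p^n-1$, so that $N \ge 6$. After rescaling $x$ we have $\delta=\partial_u$ on $\x$.

The algebra $CH(2;(1,n))$ has a basis consisting of the monomials $u^{(i)}v^{(j)} \ne 1$ with $i \le p-1$ and $j \le N$,
the monomials $u^{(p)}$ and $v^{(N+1)}$, and the Euler field $\epsilon$, which has degree $0$. The bracket of monomials is
$\{f,g\}=\partial_uf\,\partial_vg-\partial_vf\,\partial_ug$, taken modulo constants. In particular, $\ad u=\partial_v$ and
$\ad v=-\partial_u$.

Using the notation of \S\ref{ss:jacobson}, we put
\[
\p := \p_x \cap \hat\s, \qquad \n := \n_x \cap \hat\s, \qquad \b := (\ad x)^{p-2}\hat\s \sub \p.
\]
For a subspace $\a \sub \hat\s$ we let $\gr\a \sub \gr\s$ be the graded space attached to its image in $\s$. Then $\gr\n$ is an
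ideal of the subalgebra $\gr\p$. Since $\n$ consists of nilpotent endomorphisms,
\begin{equation} \label{e:nouv}
uv+cv^{(2)} \notin \gr\n \qquad \text{for all } c \in \kk.
\end{equation}
Applying $\delta^{p-2}$ to $\x$, we see that
\begin{equation} \label{e:grb}
uv^{(j)} \in \gr\b \quad (0 \le j \le N-1), \qquad v^{(j)} \in \gr\b \quad (1 \le j \le N).
\end{equation}
So $\dim\b \ge 2N$. Also $v^{(2)}=\delta^{p-1}(u^{(p-1)}v^{(2)})$ lies in $\gr\n$, by Lemma~\ref{L:jacobson}(b).

Next we bound $\p$ from above. Suppose that a homogeneous element of $\gr\p$ involves a monomial $u^{(i)}v^{(j)}$ with
$i \ge 2$. As $u,v \in \gr\p$, we can apply $(\ad v)^{i-2}(\ad u)^j$ to obtain an element of $\gr\p$ of degree $0$ that involves
$u^{(2)}$. Its bracket with $v^{(2)}$ contradicts \eqref{e:nouv}. So $\gr\p$ lies in the span of $\epsilon$,
the $v^{(j)}$ with $1 \le j \le N+1$, and the $uv^{(j)}$ with $0 \le j \le N$. Allowing for the scalars, we get
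$\dim\p \le 2N+4$. Thus
\begin{equation} \label{e:codim}
\dim\p/\b \le 4.
\end{equation}

By \eqref{e:grb} we can choose $y_j \in \b$ with leading term $uv^{(j)}$, for $0 \le j \le 5$. Then $[y_1,y_j]$ has leading term
$(j-1)uv^{(j)}$ for $j \in \{0,2,3,4,5\}$. By \eqref{e:codim}, some nontrivial linear combination of these five
commutators lies in $\b$, and by Lemma~\ref{L:jacobson}(c) it lies in $\n$. Hence $uv^{(j)} \in \gr\n$ for some
$j \in \{0,2,3,4,5\}$. If $j \ge 2$ we apply $(\ad u)^{j-1}$, and if $j=0$ we bracket with $uv^{(2)}$. In either case
$uv \in \gr\n$, contrary to \eqref{e:nouv}. This completes the proof of Lemma~\ref{L:filtration}.

\subsection{The Witt algebra} \label{ss:witt}

\begin{Lemma} \label{L:witt}
Let $p>5$ and $\s=\w$. Suppose that $\ad x$ does not preserve the standard filtration for some $x \in \cX$. Then
case {\rm (b)} of Proposition~\ref{P:simple} holds.
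\end{Lemma}

\begin{proof}
All derivations of $\w$ are inner, so $x \in \hat\s$. Its image $D \in \w$ satisfies $D^p=0$, and does not preserve the maximal ideal of
$\kk[u]/(u^p)$. So $D^{p-1}(u^{p-1})$ is a unit, and $D$ has a single Jordan block. Hence $Dq=1$ for some $q$ in the
maximal ideal, and using $q$ as the coordinate we may assume that $D=\partial$.

Lifting $u\partial$ gives a grading of $\hat\s$ by $\F_p$, with the scalars in degree $0$. Let $f_{p-2}$ be the homogeneous lift of
$u^{(p-1)}\partial$, and define $f_{i-1} := [x,f_i]$. Then $f_i$ is a lift of $u^{(i+1)}\partial$ of degree $i$, for
$-1 \le i \le p-2$. The element $f_{-1}$ is nilpotent by Lemma~\ref{L:jacobson}(b), and differs from $x$ by a scalar, so $f_{-1}=x$.
The $f_i$ satisfy the same relations as their images, except that $c_i := [f_i,f_{p-i}]$ may be a nonzero scalar for
$2 \le i \le p-2$. Applying $\ad x$ to $[f_i,f_{p+1-i}]=0$ gives $c_{i-1}+c_i=0$ for $3 \le i \le p-2$.

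As $p>5$, we have $[f_{p-2},f_{p-3}]=0$, that is $(\ad f_{p-2})^2x=0$. Therefore,
\[
0=(\ad f_{p-2})^{p-1}(x^{p-1})=(p-1)!\,f_{p-3}^{\,p-1},
\]
and so $\deg f_{p-3}<p$. Now Lemma~\ref{L:long} gives $c_3=0$. Thus all the $c_i$ vanish, and $\hat\s \iso \w \oplus \kk$.

For $i \ge 1$ the element $f_i^p$ is central, so $f_i$ is either nilpotent or invertible. Suppose that one of them is invertible, and
let $r$ be the largest index for which this happens. We cannot have $r=p-2$, by Lemma~\ref{L:long}, because
$[f_1,f_{p-3}]=2f_{p-2}$ commutes with $f_1$ and $f_{p-3}$. So $1 \le r \le p-3$. The common kernel $U$ of the $f_i$ with $i>r$
is nonzero by Jacobson's form of Engel's theorem, and is stable under $f_i$ for all $i \ge 0$. The hypotheses of
Lemma~\ref{L:long} hold for $x$, $U$ and $a=f_{r+1}$, which contradicts $x^{p-1}=0$.

Hence all $f_i$ with $i \ge 1$ are nilpotent, and they kill some eigenvector $v$ of $f_0$. Then $V$ is spanned by
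$v,xv,\dots,x^{d-1}v$. It follows that $V \iso M$ and $d=p-1$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:simple}}

By \S\ref{ss:classical} we may assume that $\s$ is not classical. The derivations that preserve $\s_{(0)}$ form a
subalgebra of $\Der\s$, which does not contain $\ad\s$ as $\s$ is simple. So there is $x \in \cX$ such that $\ad x$ does not preserve
$\s_{(0)}$.

If $p=5$, then $x^3=0$. So conjugation by $\exp(tx)$ is equal to $\sum_{i=0}^4 t^i(\ad x)^i/i!$, for $t \in \kk$, and
induces an automorphism of $\s$. These automorphisms preserve $\s_{(0)}$. Looking at the coefficient of $t$, we see that $\ad x$
does too, which is a contradiction.

If $p>5$, then $\s \iso \w$ by Lemma~\ref{L:filtration}, and Lemma~\ref{L:witt} finishes the proof.

\section{Irreducible and completely reducible Lie algebras} \label{S:general}

Until \S\ref{ss:proof}, we let $\l$ be an irreducible subalgebra of $\gl(V)$ generated by elements of degree at most $d$.
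Our goal is Proposition~\ref{P:irreducible}, which only concerns the last term of the derived series of $\l$.

The restricted subalgebra of $\gl(V)$ generated by $\l$ and $\kk$ has the same derived subalgebra as $\l$. It expresses each generator $x$
as a linear combination of nilpotent and toral elements that are polynomials in $x$, and so have degree at most $d$. Therefore, after enlarging
$\l$ without changing $[\l,\l]$, we may assume that $\kk \sub \l$ and that \emph{each generator is nilpotent or toral}.

\subsection{Clifford theory} \label{ss:clifford}

\begin{Lemma} \label{L:clifford}
Let $\a$ be an ideal of $\l$, and let $A$ be the unital subalgebra of $\End(V)$ generated by $\a$. Then $A$ is simple.
Thus $V=V_1 \otimes V_2$ with $A=\End(V_1) \otimes 1$, and each $x \in \l$ has the form $x_1 \otimes 1+1 \otimes x_2$.
\end{Lemma}

\begin{proof}
Let $\m$ be the annihilator in $A$ of a simple $A$-submodule of $V$. This is a maximal ideal, and $U := \{v \in V \mid \m v=0\}$ is a nonzero
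$A$-submodule. Let $x$ be a generator of $\l$. Then $\m+[x,\m]$ is an ideal of $A$. If it is not $\m$, then there is
$a \in \m$ with $[x,a] \equiv 1$ modulo $\m$, and Lemma~\ref{L:long} gives $\deg x \ge p$. So $[x,\m] \sub \m$, and $U$ is stable under $x$.
By irreducibility $U=V$, and so $\m=0$. The last assertion holds because all derivations of a matrix algebra are inner.
\end{proof}

\begin{Lemma} \label{L:nilpotents}
The subalgebra $\l_+$ generated by $\{x \in \l \mid x^d=0\}$ contains $[\l,\l]$.
\end{Lemma}

\begin{proof}
If $t$ is a toral generator, then $[t,\l]$ is spanned by eigenvectors of $\ad t$ with nonzero eigenvalues. So
$[t,\l] \sub \l_+$ by Lemma~\ref{L:basic}(b). The nilpotent generators lie in $\l_+$. Hence $\l_+$ is an ideal, and
$\l/\l_+$ is generated by central elements.
\end{proof}

\subsection{Minimal ideals} \label{ss:ideals}

\begin{Lemma} \label{L:semisimple}
The Lie algebra $\l/\kk$ is semisimple.
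\end{Lemma}

\begin{proof}
Suppose that $\a/\kk$ is a nonzero abelian ideal. The centre of $\a$ is an abelian ideal of $\l$, so it equals $\kk$ by
Lemma~\ref{L:clifford}. Thus $\a$ is a Heisenberg algebra. The map $w \mapsto w^p$ is a $p$-semilinear map from $\a$ to $\kk$,
so its kernel $W$ is a complement to $\kk$. The commutator is a symplectic form on $W$.

The algebra $A$ generated by $\a$ is the quotient of the Weyl algebra of $W$ by the elements $w^p$, as this quotient is simple.
So $\Sp(W)$ acts on $A$ by automorphisms. Symmetrized products of two elements of $W$ give an equivariant copy of $\sp(W)$ in $A$, which
acts on $W$ by commutators in the natural way.

Let $x$ be a generator of $\l$, and let $x_1 \in A$ be as in Lemma~\ref{L:clifford}. It induces a derivation of $\a$ that kills $\kk$. So,
up to a scalar, $x_1=Q+w$ with $Q \in \sp(W)$ and $w \in W$. Here $Q$ is nilpotent or semisimple on $W$, and $\deg(Q+w)<p$ by
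Lemma~\ref{L:basic}(a). We claim that $w=0$.

There is a cocharacter $\mu$ of $\Sp(W)$ whose weights on $W$ are all odd, and for which $Q$ has even weight $e$.
If $Q$ is semisimple, take weights $\pm1$ on two complementary $Q$-stable Lagrangian subspaces, and $e=0$. If $Q$ is nilpotent, then $W$ is an
orthogonal sum of single Jordan blocks of even size and of dual pairs of isotropic Jordan blocks, see \cite[Section~1]{JantzenNO}.
On each of these we can choose odd weights that $Q$ raises by $e=2$.

Write $w=\sum w_i$ as a sum of weight vectors. Applying $\mu(t)$ and rescaling, we see that $Q+\sum t^{i-e}w_i$ has degree less than $p$ for
all $t \ne 0$. Suppose that $w \ne 0$. As $w_e=0$, we can rescale again and let $t$ tend to $0$ or to $\infty$, to obtain a nonzero
$w_i$ of degree less than $p$. But $[w_i,a]=1$ for some $a \in W$, which contradicts Lemma~\ref{L:long}. This proves the claim.

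So every generator of $\l$ normalizes $W$. Hence $[\l,W] \sub W$, which is absurd since $[W,W]=\kk$.
\end{proof}

\begin{Lemma} \label{L:minimal}
Every minimal ideal of $\l/\kk$ is simple.
\end{Lemma}

\begin{proof}
By Block's theorem a minimal ideal has the form $\s \otimes \cO$. Let $\m$ be the maximal ideal of $\cO$, and suppose that $\m \ne 0$.
By minimality some generator $x$ of $\l$ does not preserve $\s \otimes \m$. So the component $D \in \Der\cO$ of $\ad x$ satisfies
$Dq \equiv 1$ modulo $\m$ for some $q \in \m$. Now $\ad x$ maps $\s \otimes \m^i$ into $\s \otimes \m^{i-1}$, and the induced map
on graded pieces is given by $D$. So, for any monic polynomial $g$ of degree $p-1$ and any $s \in \s$,
\begin{equation} \label{e:current}
g(\ad x)(s \otimes q^{p-1}) \equiv -s \otimes 1 \pmod{\s \otimes \m}.
\end{equation}
We take $g(X)=X^{p-1}$ if $x$ is nilpotent, and $g(X)=(X^p-X)/(X-1)$ if $x$ is toral. Then $g(\ad x)\l$ consists of nilpotent
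endomorphisms, by Lemma~\ref{L:jacobson}(b) and Lemma~\ref{L:basic}(b) respectively. So \eqref{e:current} shows that every element of $\s$ is
$\ad$-nilpotent, contradicting Engel's theorem.
\end{proof}

We can now describe $\l$ in the irreducible case.

\begin{Proposition} \label{P:irreducible}
There are subalgebras $\hat\s_i \sub \gl(V_i)$, each as in case {\rm (a)} or {\rm (b)} of Proposition~\ref{P:simple}, such that
$V=V_1 \otimes \dots \otimes V_t$ and the last term of the derived series of $\l$ is $\sum_i[\hat\s_i,\hat\s_i]$.
\end{Proposition}

\begin{proof}
Let $\s_1,\dots,\s_t$ be the minimal ideals of $\l/\kk$, and let $\hat\s_i \sub \l$ be their preimages. By Lemma~\ref{L:clifford},
$\hat\s_i$ acts irreducibly on a tensor factor $V_i$ of $V$. If $x \in \l$ satisfies $x^d=0$, then by Lemma~\ref{L:basic}(a) its component on $V_i$
satisfies the same equation, after adding a scalar. So the hypothesis of Proposition~\ref{P:simple} holds for $\hat\s_i \sub \gl(V_i)$, by
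Lemma~\ref{L:nilpotents}.

In particular, each $\Der\s_i/\ad\s_i$ is abelian. As $\l/\kk$ embeds in $\bigoplus\Der\s_i$, we get $[\l,\l] \sub \sum\hat\s_i+\kk$.
The $\s_i$ are perfect, so the $\hat\s_i$ commute with each other. This gives the assertion about the derived series, and shows that
$V=V_1 \otimes \dots \otimes V_t \otimes V'$ for some $V'$. The components on $V'$ of the generators of $\l$ have degree less than $p$, and commute
modulo scalars. By Lemma~\ref{L:long} they commute. They also act irreducibly on $V'$, so $\dim V'=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}} \label{ss:proof}

Let $\l$ be as in the theorem, with $d=p-2$ in case (a) and $d=p-1$ in case (b). Write $V=\bigoplus V^a$ as a direct sum of simple
$\l$-modules. Let $Z \le \GL(V)$ be the torus of elements that act by a scalar on each $V^a$, and let $\z=\Lie Z$. Let $\j$ be the last
term of the derived series of $\l$.

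We apply Proposition~\ref{P:irreducible} to each $V^a$. This shows that $\j/(\j \cap \z)$ is a subdirect product of simple Lie algebras.
So it is a direct sum of simple ideals, each of them classical or isomorphic to $\w$. Let $r$ be the number of ideals of the second kind, so that
$r=0$ if $d=p-2$. Let $H$ be the simply connected group whose simple factors correspond to the classical ideals, and let $\h=\Lie H$.

The proposition makes each $V^a$ into a simple module for $\h \oplus \w^{\oplus r}$. It is the tensor product of a restricted simple $\h$-module
and of one module for each copy of $\w$, which is either $M$ or trivial. The image of $\h \oplus \w^{\oplus r}$ in $\gl(V)$ is perfect and agrees
with $\j$ modulo $\z$, so it is equal to $\j$. By Curtis's theorem the action of $\h$ is the differential of a homomorphism
$\phi : H \to \GL(V)$, for which each $V^a$ is a sum of copies of a simple module with restricted highest weight $\lambda_a$.

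Let $\w_1,\dots,\w_r$ be the images of the copies of $\w$. Each of these is a perfect ideal of the ideal $\j$, so is an ideal of $\l$. The same goes for
$\mathrm d\phi(\h)$. Since $\w$ has no centre and no outer derivations, $\l=\l_0 \oplus \w_1 \oplus \dots \oplus \w_r$, where $\l_0$ is the
centralizer of the $\w_i$. We have $\mathrm d\phi(\h) \sub \l_0$.

Now let $G := \phi(H)Z$, which is connected and reductive. The map $\mathrm d\phi$ is nonzero on each root space. So $\g$ is the sum of
$\mathrm d\phi(\h)$ and the Lie algebra of a maximal torus, and $[\g,\g]=\mathrm d\phi(\h)$.

It remains to show that $\l_0 \sub \g$. The weights of $V^a$ differ from $\lambda_a$ by elements of the root lattice. So we can let the
maximal torus $T_{\mathrm{ad}}$ of the adjoint group act on the $\nu$-weight space of $V^a$ by the character $\nu-\lambda_a$, and this defines a homomorphism
$T_{\mathrm{ad}} \to G$. By \S\ref{ss:structure}, it follows that every derivation of $\mathrm d\phi(\h)$ modulo its centre is induced by an
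element of $\g$. Given $y \in \l_0$, choose $y' \in \g$ inducing the same derivation. As $\mathrm d\phi(\h)$ is perfect, $y-y'$ commutes with it. Hence
$y-y'$ commutes with $\j$, and it preserves each $V^a$. By Schur's lemma $y-y' \in \z$, and so $y \in \g$.

Finally, $\g/[\g,\g]$ is a torus, so all nilpotent elements of $\g$ lie in $[\g,\g]$. This gives the last assertion of the theorem.

\subsection{Deduction of Corollaries~\ref{C:classical} and \ref{C:simple}} \label{ss:corollaries}

Let $G$ be a classical group as in Corollary~\ref{C:classical}, and let $\l \sub \Lie G$ be completely reducible on $V=\kk^n$ and generated by
elements of $\cN^{p-2}$. By Theorem~\ref{T:main}(a) we have $\l=\mathrm d\phi(\Lie H)$, where $V$ is a direct sum of simple $H$-modules with restricted
highest weights. By Curtis's theorem every $\Lie H$-homomorphism $V \to V^*$ is an $H$-homomorphism. So $H$ preserves the form defining $G$, if there is one.
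Also $H$ acts with determinant $1$. Thus $\phi(H) \le G$, and $\cN^{p-2}$ has the integration property.

For maximality we use two embeddings of $\w$. Let $\int f$ denote the coefficient of $u^{p-1}$ in $f \in \kk[u]/(u^p)$. The form $\int fg'$ embeds
$\w$ in $\sp(M)=\sp_{p-1}(\kk)$. The action $(h\partial) \cdot f=hf'+\frac12h'f$ on $\kk[u]/(u^p)$ is irreducible and preserves $\int fg$, so it embeds
$\w$ in $\so_p(\kk)$. In both representations the generators $\partial$ and $u^{p-1}\partial$ of $\w$ are nilpotent.

Let $\cV$ be a $G$-stable closed subvariety of $\cN$ containing an element with a Jordan block of size at least $p-1$. We use the description
of orbit closures by the dominance order, as recalled in \cite[\S2.2]{GP}.
\begin{itemize}
\item If $G$ is $\GL_n(\kk)$, $\SL_n(\kk)$ or $\Sp_n(\kk)$, then $\cV$ contains an element of Jordan type $(p-1,1^{n-p+1})$. So it contains the nilpotent cone of a
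natural subalgebra $\sp_{p-1}(\kk)$.
\item If $G$ is orthogonal and there is a block of size at least $p$, then $\cV$ contains an element of type $(p,1^{n-p})$. So it contains the nilpotent cone of a
natural subalgebra $\so_p(\kk)$.
\item Otherwise $G$ is orthogonal and $\cV$ contains an element of type $((p-1)^2,1^{n-2p+2})$. So it contains the nilpotent cone of a factor
$\gl_{p-1}(\kk)$ of a Levi subalgebra.
\end{itemize}
In each case some copy of $\w$ is generated by elements of $\cV$ and is completely reducible on $V$. As $\w$ is simple and not classical, it is not a
quotient of the Lie algebra of a semisimple group. So $\cV$ does not have the integration property, and Corollary~\ref{C:classical} is proved.

For Corollary~\ref{C:simple}, a classical simple Lie algebra is generated by root vectors, and these satisfy $(\ad x)^4=0$. Conversely, let $\s$ be simple and generated by
elements with $\deg(\ad x)<p$. We apply Theorem~\ref{T:main}(b) to the adjoint representation. The adjoint module of $\w$ is simple of dimension $p$, so
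$\s \not\iso \w$. Hence $\s=\mathrm d\phi(\Lie H)$, which is classical.

\end{document}
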